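\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Cy}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\Lin}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\epsilon}
\newcommand{\e}{\mathbf e}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1}}

\title[The Pohozaev obstruction without energy bounds]{Stability of the Pohozaev obstruction without energy bounds for Hardy--Schr\"odinger equations with boundary singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge3$, be a smooth bounded domain with $0\in\partial\Omega$, and let $0<s<2$. We study positive solutions in $H^1_0(\Omega)$ of
$$-\Delta u-\gamma\frac{u}{|x|^2}-h(x)u=\frac{u^{2^\star(s)-1}}{|x|^s}.$$
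Ghoussoub, Mazumdar and Robert proved that non-existence persists under perturbations of $h$, among solutions of bounded energy, and left open whether the bound can be removed. We show that it can when $\frac{n^2}4-1\le\gamma<\frac{n^2}4$. This range is optimal: for every smaller $\gamma$, and $s$ close to $2$, there is a counterexample in a ball. For the classical Pohozaev obstruction on star-shaped domains we give, for all $\gamma<\frac{n^2}4$ and all $s$, a necessary and sufficient condition for stability with no energy bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a smooth bounded domain with $0\in\partial\Omega$. Fix $0<s<2$ and $\gamma<\frac{n^2}{4}$, and set
$$p:=2^\star(s)=\frac{2(n-s)}{n-2},\qquad \nu:=\sqrt{\frac{n^2}4-\gamma}.$$
For $h\in C^0(\overline\Omega)$ we consider
\begin{equation}\tag{$E_h$}
-\Delta u-\gamma\frac u{|x|^2}-hu=\frac{u^{p-1}}{|x|^s},\quad u>0\ \text{ in }\Omega,\qquad u\in H^1_0(\Omega).
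\end{equation}
Near $0$ we write $\Omega=\{x_1>\varphi(x')\}$ with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. The mean curvature $H(0):=\Delta\varphi(0)$ is positive for a ball.

\subsection{Earlier results}
Suppose that $\gamma>\frac{n^2-1}4$ and that $-\Delta-\gamma|x|^{-2}-h$ is coercive. A positive function in its kernel that vanishes on $\partial\Omega\setminus\{0\}$ has the expansion $d(x,\partial\Omega)|x|^{-n/2}\big(c_1|x|^{-\nu}+c_2|x|^{\nu}+o(|x|^\nu)\big)$ at $0$. The boundary mass of Ghoussoub--Robert \cite{GR} is $m_{\gamma,h}(\Omega):=c_2/c_1$.

\begin{theoremA}[Ghoussoub--Mazumdar--Robert \cite{GMR}]
Let $h_0\in C^1(\overline\Omega)$ be such that $-\Delta-\gamma|x|^{-2}-h_0$ is coercive and $(E_{h_0})$ has no solution. Assume $H(0)\ne0$ if $\gamma\le\frac{n^2-1}4$, and $m_{\gamma,h_0}(\Omega)\neq0$ otherwise. Then for every $\Lambda>0$ there is $\eps>0$ such that $(E_h)$ has no solution with $\|\nabla u\|_2\le\Lambda$ when $\|h-h_0\|_{C^1}<\eps$.
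\end{theoremA}

The removal of $\Lambda$ is raised as a problem in \cite[Section 1.2]{GMR}. In the non-singular case $\gamma=s=0$ with $n=3$, Druet--Laurain \cite{DL} proved that the Pohozaev obstruction is stable with no energy bound, while for $n\ge4$ it is unstable by Brezis--Nirenberg \cite{BN}. Cheikh Ali--Mazumdar \cite{CM} obtained compactness with no energy bound on closed manifolds, for $\gamma=0$ and $s>0$. For a boundary singularity with competing nonlinearities, Tang--Lv \cite{TL} bound the Dirichlet norm in terms of the energy level. To our knowledge the problem has remained open for $(E_h)$.

\subsection{Non-existence: stability without an energy bound}

\begin{theorem}\label{th:stab}
Let $\frac{n^2}4-1\le\gamma<\frac{n^2}4$. Under the hypotheses of Theorem A, there is $\eps>0$ such that $(E_h)$ has no solution at all when $\|h-h_0\|_{C^1}<\eps$.
\end{theorem}

The range of $\gamma$ cannot be enlarged, in any dimension.

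\begin{theorem}\label{th:ex}
Let $\gamma<\frac{n^2}4-1$ and let $\Omega$ be a ball with $0\in\partial\Omega$. There is $s_0=s_0(n,\gamma)<2$ such that, for every $s\in(s_0,2)$, there are non-positive potentials $h_k\to h_0$ in $C^\infty(\overline\Omega)$ for which $(E_{h_k})$ has a solution for all $k\ge1$, but $(E_{h_0})$ has none.
\end{theorem}

Here $h_0$ satisfies all the hypotheses of Theorem A. The restriction on $s$ only serves to make the half-space solutions non-degenerate (Lemma \ref{lem:nd}). We do not know whether it can be dropped.

When non-existence comes from the Pohozaev identity, the answer is complete.

\begin{theorem}\label{th:poho}
Let $\Omega$ be star-shaped with respect to $0$, and let $h_0\in C^1(\overline\Omega)$ satisfy $h_0+\frac12x\cdot\nabla h_0\le0$. If
\begin{equation}\label{cond}
\gamma>\tfrac{n^2}4-1,\qquad\text{or}\qquad H(0)\neq0,\qquad\text{or}\qquad h_0(0)\ne0,
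\end{equation}
then there is $\eps>0$ such that $(E_h)$ has no solution when $\|h-h_0\|_\infty<\eps$. If \eqref{cond} fails, then $(E_{h_0+\lambda})$ has a solution for every small constant $\lambda>0$.
\end{theorem}

Compared with Corollaries 1 and 2 of \cite{GMR}, there is no energy bound, the perturbation is only small in $C^0$, and no curvature condition is needed for $\frac{n^2}4-1<\gamma\le\frac{n^2-1}4$.

\subsection{A priori bounds and blow-up analysis}
Theorem \ref{th:stab} follows at once from Theorem A and the first part of the next result.

\begin{theorem}\label{th:en}
{\rm(1)} Assume $\gamma\ge\frac{n^2}4-1$ or $H(0)<0$. For every $M$ there is $\Lambda$ such that all solutions of $(E_h)$ with $\|h\|_\infty\le M$ satisfy $\|\nabla u\|_2\le\Lambda$.

{\rm(2)} Assume $\gamma<\frac{n^2}4-1$, $H(0)>0$, and that $\Omega$ is star-shaped with respect to $0$. Let $\lambda_1$ be the first eigenvalue of $-\Delta-\gamma|x|^{-2}$. Then the set of solutions with constant potentials $h\in(0,\lambda_1)$ is unbounded in $H^1_0(\Omega)$.
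\end{theorem}

We show that every solution is, near $0$, a tower of bubbles. For $\nu\le1$ the curvature is too weak to balance the attraction of two concentrated bubbles. For $\nu>1$ it can support arbitrarily many. Reading the size of a neck from the Pohozaev integral follows Korevaar--Mazzeo--Pacard--Schoen \cite{KMPS}. Blow-up with infinite energy was found for the prescribed scalar curvature equation by Chen--Lin \cite{CL}. The counterexample uses a spike in the manner of Floer--Weinstein \cite{FW} and a gluing of towers in Emden--Fowler variables as in del Pino--Dolbeault--Musso \cite{DDM}.

\subsection{Structure of the paper}
Sections \ref{s:set} and \ref{s:scales} contain the blow-up analysis. Theorems \ref{th:poho} and \ref{th:en} are proved in Section \ref{s:proofs}, and Theorem \ref{th:ex} in Sections \ref{s:core} and \ref{s:glue}. The appendix treats non-degeneracy.

\section{Setting up the problem on the cylinder}\label{s:set}

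We write $a\simeq b$ when $a/b$ lies between two positive constants. We omit the index of sequences and pass freely to subsequences. Local convergence means $C^1$ convergence on bounded sets, up to the straightened boundary.

Put $x=e^{-t}\theta$ and $v=|x|^{(n-2)/2}u$. Then $\Omega$ becomes a domain $D\subset\R\times S^{n-1}$ with slices $\Sigma_t$, and $\R^n_+=\{x_1>0\}$ becomes $\Cy=\R\times S^{n-1}_+$. Equation $(E_h)$ reads
$$Lv=e^{-2t}hv+f(v),\qquad L:=-\partial_t^2-\Delta_\theta+\nu^2-n+1,\qquad f(v):=v_+^{p-1}.$$
Let $\phi$ be the positive multiple of $\theta_1$ with norm $1$ in $L^2(S^{n-1}_+)$. For $w$ vanishing on $\partial D$, set
$$m_w(t):=\int_{\Sigma_t}w\phi,\qquad P_w(t):=\int_{\Sigma_t}\Big(\frac{|\nabla_\theta w|^2+(\nu^2-n+1)w^2-w_t^2}2-\frac{w_+^p}p\Big).$$
Since $-\Delta_\theta\phi=(n-1)\phi$ and $\phi=O(e^{-t})$ on $\partial\Sigma_t$, we have for large $t$
\begin{equation}\label{ode}
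m_w''=\nu^2m_w-\int_{\Sigma_t}\phi\,Lw+O\big(e^{-t}\sup\nolimits_{\Sigma_t}|\nabla w|\big).
\end{equation}
Multiplication by $w_t$ gives the Pohozaev identity
\begin{equation}\label{poho}
P_w(a)-P_w(b)=\frac12\int_{\partial D\cap\{a<t<b\}}\sigma|\nabla w|^2-\int_{D\cap\{a<t<b\}}(Lw-f(w))w_t.
\end{equation}
Here $\sigma:=x\cdot\mathbf n/|x|=\frac12e^{-t}D^2\varphi(0)(\theta',\theta')+O(e^{-2t})$, and $\mathbf n$ is the outer normal of $\Omega$.

The second Dirichlet eigenvalue of $S^{n-1}_+$ exceeds the first by $n+1$. By separation of variables, a solution of $Lw=0$ in $\Cy$ with zero boundary values and $|w|\le Ce^{\nu|t|}$ has the form
\begin{equation}\label{AB}
w=(Ae^{\nu t}+Be^{-\nu t})\phi,\quad\text{and the quadratic part of $P_w$ equals }2\nu^2AB.
\end{equation}

\begin{lemma}\label{lem:har}
Let $\|h\|_\infty\le M$. There are $T$ and $C$ such that every solution satisfies, for $t\ge T$, with $m=m_v$ and $d=\operatorname{dist}(\cdot,\partial D)$,
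\begin{gather}
m\le C,\quad v\simeq m\,d,\quad |\nabla v|\le Cm\ \text{ in }D,\quad |\nabla v|\simeq m\ \text{ on }\partial D,\label{har}\\
-C(e^{-t}+m^{p-2})\le m''/m-\nu^2\le Ce^{-t},\label{ode2}\\
m(+\infty)=0,\qquad |P_v(t)|\le C\int_t^\infty e^{-\tau}m(\tau)^2d\tau.\label{Pb}
\end{gather}
The constants depend only on $n,\gamma,s$ and on bounds for $\varphi$ and $h$ near $0$. For $t\le T$, \eqref{har} holds with $m(T)$ in place of $m$, and constants depending also on $\Omega$ and $M$.
\end{lemma}

\begin{proof}
The domain $D$ has bounded geometry and $p<\frac{2n}{n-2}$. Rescaling, the doubling lemma of \cite{PQS} and the Liouville theorems of \cite{GS} in $\R^n$ and $\R^n_+$ give a local bound $v\le C$. So $v$ is a positive solution of a linear equation with bounded coefficients. Then \eqref{har} follows from the interior and boundary Harnack inequalities, Hopf's lemma and $W^{2,q}$ estimates, and \eqref{ode} gives \eqref{ode2}. Hardy's inequality gives $\int^\infty m^2<\infty$, hence $m\to0$. Finally let $b\to\infty$ in \eqref{poho}.
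\end{proof}

A \emph{bubble} is a positive solution of $LU=f(U)$ in $\Cy$ that vanishes on $\partial\Cy$, is even in $t$, and tends to $0$ as $|t|\to\infty$. By \eqref{ode2}, $m_U$ decays exponentially, so $m_U''/m_U-\nu^2$ is integrable. Hence $U+|\nabla U|\le Ce^{-\nu|t|}$, and there is $a(U)>0$ with
\begin{equation}\label{aU}
e^{-\nu t}(m_U,m_U',m_U'')\to a(U)\,(1,\nu,\nu^2)\qquad\text{as }t\to-\infty.
\end{equation}
We use two facts from \cite{GR}. The best constant $\mu_{\gamma,s}(\R^n_+)$ in the Hardy--Sobolev inequality for $-\Delta-\gamma|x|^{-2}$ on $\R^n_+$ is attained. Positive finite-energy solutions on $\R^n_+$ are invariant under rotations about the $x_1$-axis. By the moving plane argument below, a positive extremal is a translate of a bubble, up to a factor.

\section{The blow-up scales and pointwise estimates}\label{s:scales}

\begin{proposition}\label{prop:tower}
After enlarging $T$, the following holds, with the same dependence of constants as in Lemma \ref{lem:har}. Every solution has points $T=t_0<t_1<\dots<t_N$, $N\ge0$, with $m(t_i)\simeq1$ and $t_{i+1}-t_i\ge1$ for $i\ge1$, such that:
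\begin{enumerate}
\item[(i)] along any sequence with $t_i\to\infty$, $v(t_i+\cdot)$ converges locally to a bubble;
\item[(ii)] $\frac12m(b)e^{-\nu(t-b)}\le m(t)\le C\sum_{i=0}^Ne^{-\nu|t-t_i|}$ for $t\ge b\ge T$;
\item[(iii)] at $\bar t_i:=\frac12(t_{i-1}+t_i)$ we have $P_v(\bar t_i)\simeq e^{-\nu(t_i-t_{i-1})}$ for $i\ge2$. The same holds for $i=1$ along sequences with $t_1\to\infty$ and $\inf m(T)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{1: Necks.} Let $\delta$ be small and $T$ large, and suppose that $m\le\delta$ on $[b,b']\subset[T,\infty)$. There $m''\ge\nu^2m/4$, so $m\le\delta(e^{-\nu(t-b)/2}+e^{-\nu(b'-t)/2})$. By \eqref{ode2}, $\int_b^{b'}|m''/m-\nu^2|\le\nu/4$.

Let $y''=\nu^2y$ with $y=m$ at $b$ and $b'$, and let $\bar y:=\delta(e^{-\nu(t-b)}+e^{-\nu(b'-t)})\ge y$. The Green function $\mathcal G$ of $-\partial_t^2+\nu^2$ on $[b,b']$ satisfies $\mathcal G(t,\tau)\bar y(\tau)\le\bar y(t)/2\nu$. Hence $|m-y|\le\frac18\bar y\,\sup(m/\bar y)$, and so
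\begin{equation}\label{neck}
|m-y|\le\bar y/7.
\end{equation}
For $t\ge T$, the function $e^{-\nu t}(1+e^{-t/2})$ satisfies $y''\ge(\nu^2+Ce^{-t})y$. Comparing it with $m$ gives the lower bound in (ii).

\step{2: Choice of $\delta$.} Let $U$ be a positive solution in $\Cy$ satisfying \eqref{har}. By \eqref{poho}, $P_U$ is constant. We claim that, for small $\delta$, if $m_U$ has a critical point at which $m_U\le\delta$, then $P_U>0$. Indeed, take a sequence with $m_U(0)\to0$ and $m_U'(0)=0$. By \eqref{har} and \eqref{AB}, $U/m_U(0)\to\phi\cosh\nu t$, so $P_U/m_U(0)^2\to\nu^2/2$. We fix such a $\delta$.

\step{3: Bubbles.} Take a sequence of solutions, and of right endpoints $b\to\infty$ of components of $\{m>\delta\}$. Then $v(b+\cdot)\to U$, with $m_U(0)=\delta$ and $m_U'(0)\le0$. Moreover $P_U=0$ by \eqref{Pb}. By Step 2, $m_U'\ne0$ wherever $m_U\le\delta$. So $m_U$ decreases on $[0,\infty)$, and it decays exponentially by Step 1.

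Now move the planes $\{t=\lambda\}$ from $\lambda=+\infty$, comparing $U(2\lambda-t,\theta)$ with $U(t,\theta)$ on $\{t>\lambda\}$, as in \cite{GNN}. No decay at $-\infty$ is needed, because the maximum principle is only applied where the reflected function lies below $U$. If the planes never stop, $U$ is monotone, and as $t\to-\infty$ it tends to a solution $U_\infty(\theta)>0$. Then $P_U=(\frac12-\frac1p)\int U_\infty^p>0$, which is false. So $U$ is a translate of a bubble, monotone on each side of its centre. The set $\{m_U>\delta\}$ is a bounded interval, and $m_U'\neq0$ at its endpoints.

\step{4: Conclusion.} By Step 3, for large $T$ the components of $\{m>\delta\}\cap(T,\infty)$ have bounded length, and the gaps between them are as long as we wish. Let $t_1,\dots,t_N$ be the midpoints of those components that do not start at $T$. Step 3 gives (i), and \eqref{neck} gives the upper bound in (ii).

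As the gaps grow, $e^{\nu(t_i-t_{i-1})/2}v(\bar t_i+\cdot)$ converges to a function of the form \eqref{AB}. We have $A\simeq1$ by \eqref{neck} and $B\simeq1$ by (ii). This gives (iii) for large $T$.
\end{proof}

\section{Proof of the energy bounds and of the non-existence results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{th:en}(1)]
By Lemma \ref{lem:har} and Proposition \ref{prop:tower}(ii), $\|\nabla u\|_2^2\le C(N+1)$. It therefore suffices to bound $t_{N-1}$ when $N\ge2$.

If $\nu\le1$, then $e^{-t}\le e^{-t_{N-1}}e^{-\nu(t-t_{N-1})}$ for $t\ge t_{N-1}$. So (ii), (iii) and \eqref{Pb} give
$$e^{-\nu(t_N-t_{N-1})}\le C\int_{\bar t_N}^\infty e^{-t}e^{-2\nu|t-t_N|}dt\le Ce^{-t_{N-1}}e^{-\nu(t_N-t_{N-1})}.$$
Hence $t_{N-1}\le C$.

Let now $\nu>1$ and $H(0)<0$, and suppose that $t_{N-1}\to\infty$. By \eqref{poho}, (i), (ii) and the rotational symmetry of the limiting bubble $U$,
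$$e^{t_N}P_v(\bar t_N)\to\frac{H(0)}{4(n-1)}\int_{\partial\Cy}e^{-t}|\nabla U|^2<0.$$
This contradicts (iii). Theorem \ref{th:stab} is now proved as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poho}]
Since $\Omega$ is star-shaped, $\sigma\ge0$ and $\Omega\subset\R^n_+$. Assume \eqref{cond}, and let $v$ be a solution with potential $h$. Put $I:=\int_T^\infty e^{-2t}m^2dt$. Applying \eqref{poho} on all of $D$, we get
\begin{align*}
\frac12\int_{\partial D}\sigma|\nabla v|^2+\int_De^{-2t}\big|h_0+\tfrac12x\cdot\nabla h_0\big|v^2&=\int_De^{-2t}(h-h_0)vv_t\\
&\le C\|h-h_0\|_\infty I.
\end{align*}
It suffices to bound the left side below by $cI$ when $\|h-h_0\|_\infty\le1$. If $H(0)\ne0$, then $\int_{\partial\Sigma_t}\sigma\simeq e^{-t}$, and the first term does this by \eqref{har}. If $h_0(0)\ne0$, the second term does.

If $\nu<1$, fix $\nu'\in(\nu,1)$. For large $T$ we have $m''\le\nu'^2m$ and $|m'|\le Cm$. So $m\le Cm(T)e^{\nu't}$ and $I\le Cm(T)^2$. Since $\int_{\partial\Omega}x\cdot\mathbf n>0$, the first term is at least $c\,m(T)^2$ by Lemma \ref{lem:har}. This proves stability.

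Now let $\nu\ge1$ and $H(0)=h_0(0)=0$. As $\varphi\ge0$, we have $\varphi=O(|x'|^4)$. Also $h_0\le0$, because $r\mapsto r^2h_0(rx)$ is non-increasing. So the operator with $h=h_0+\lambda$ is coercive for small $\lambda>0$. By the usual concentration argument \cite{BN,GR}, $(E_h)$ has a solution once the infimum of
$$\int_\Omega\big(|\nabla u|^2-\gamma|x|^{-2}u^2-hu^2\big)\Big/\Big(\int_\Omega|x|^{-s}|u|^p\Big)^{2/p}$$
is less than $\mu_{\gamma,s}(\R^n_+)$. Let $U$ be an extremal bubble. Cut $U(\cdot-\tau)$ off on $T\le t\le T+1$, and transplant it to $\Omega$ by $x\mapsto(x_1+\varphi(x'),x')$. The differential of this map is $\mathrm{Id}+O(|x|^3)$. For large $T$, the quotient is then at most
$$\mu_{\gamma,s}(\R^n_+)+C_Te^{-2\nu\tau}+\int_T^\infty(Ce^{-t}-c\lambda)e^{-2t}e^{-2\nu|t-\tau|}dt.$$
Fix $T$ with $Ce^{-T}<c\lambda/2$. Since $\nu\ge1$, the integral multiplied by $e^{2\nu\tau}$ tends to $-\infty$ as $\tau\to\infty$. This gives the strict inequality.
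\end{proof}

\begin{proof}[Proof of Theorem \ref{th:en}(2)]
Suppose that the energies are bounded, so that $N$ is bounded. For large $T$ and $i\ge1$, \eqref{poho}, \eqref{har} and (ii) give
$$ce^{-t_i}\le P_v(\bar t_i)\le Cm(\bar t_i)^2\le Ce^{-\nu(t_i-t_{i-1})}.$$
Thus $(\nu-1)t_i\le\nu t_{i-1}+C$. So $t_N$ is bounded, and $v\le Ce^{-\nu t}\phi$ for all solutions.

Consider $\mathcal K_\lambda v:=L^{-1}(\lambda e^{-2t}v+f(v))$, $0\le\lambda\le\lambda_1$, on the cone of non-negative continuous functions with the norm $\sup_D e^{\nu t/2}|v|/\phi$. As $D\subset\Cy$, the maximum principle gives
\begin{equation}\label{conv}
L^{-1}(\beta(t)\phi)\le\frac1{2\nu}\big(e^{-\nu|\cdot|}*\beta\big)\phi\qquad\text{for }\beta\ge0.
\end{equation}
So $\mathcal K_\lambda$ improves both decay and regularity, and is compact. Its fixed points are bounded, so its index on a large ball does not depend on $\lambda$.

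For $\lambda=0$, the only fixed point is $0$ by Theorem \ref{th:poho}, and the index is $1$. For $\lambda=\lambda_1$, let $\psi_1>0$ be the first eigenfunction. Testing with $\psi_1$ shows that $v=\mathcal K_{\lambda_1}v+k\psi_1$, with $v\ge0$ and $k\ge0$, forces $v=0$ and $k=0$. So the index is $0$, a contradiction.
\end{proof}

\section{A family of potentials on the half-space}\label{s:core}

From now on $\nu>1$. For $0\le\kappa\le\frac1{20}$ let $\Omega_\kappa:=\{x_1>\kappa|x|^2\}$. This is a ball if $\kappa>0$, and $\sigma=\kappa e^{-t}$. On $\Omega_0=\R^n_+$, solutions are required to satisfy $v\to0$ as $|t|\to\infty$.

We construct potentials, depending on $\lambda\in\R^n$, that force every solution to have a spike near $\e_1=(1,0,\dots,0)$. In Section \ref{s:glue} we show that one more bubble can be added at the origin, at the cost of lowering the first coordinate $\lambda_1$ of $\lambda$. A suitable infimum of $\lambda_1$ is then not attained.

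\subsection{The potentials}
By \cite{GNN,K}, the positive decaying solutions of $-\Delta Q+Q=Q^{p-1}$ in $\R^n$ are the translates of one radially decreasing function $Q$, and the kernel of the linearized operator is spanned by the $\partial_jQ$. Moreover $Q\simeq(1-\Delta)^{-1}1_{B_1}$, and Pohozaev's identity gives $\int Q^2=\frac sp\int Q^p$.

Let $K=K(n,s)>1$ be the constant of Lemma \ref{lem:comp}; it does not depend on the choices below. Define the closed convex cone
$$\Gamma:=\{\ell\in\R^n:\ |\ell|\le-K\ell_1\}.$$
Choose independent linear forms $l_1,\dots,l_n$ with $l_k(\e_2)>2Kl_k(\e_1)>0$, and put $F_0:=\sum l_k^3$. Then
\begin{equation}\label{cubic}
\partial_2F_0(z)\ge2K\partial_1F_0(z)\ge c|z|^2.
\end{equation}
Choose a smooth $F$ with $F=F_0$ on $B_2$, $F=z_1$ outside a compact set, and $\partial_1F>0$ away from $0$. To get one, extend $F_0(\cdot,z')$ increasingly beyond $[-2,2]$ for $|z'|\le3$, and interpolate with $z_1$ by a cut-off in $z'$.

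Let $\eta\in C_c^\infty(\R^n)$ equal $1$ on $B_2$. Let $\chi=\chi(|x|)$ be smooth and non-decreasing, equal to $0$ for $|x|\le\frac18$ and to $1$ for $|x|\ge\frac14$. For $\lambda\in\R^n$ and a symmetric matrix $\mu$, set
\begin{gather*}
F_{\lambda,\mu}(z):=F(z)+\eta(z)\big(\lambda\cdot z+\tfrac12\mu z\cdot z\big),\qquad W_{\lambda,\mu}(z):=2RF_{\lambda,\mu}(z/R)-2z_1,\\
h_{\lambda,\mu}(x):=-\eps^{-2}\chi-\eps^{-1}W_{\lambda,\mu}(z),\qquad\text{where }x=\e_1+\eps z.
\end{gather*}
Then $W_{\lambda,\mu}=W_{0,\mu}+\lambda\cdot g$ has compact support, with $g:=2z\,\eta(z/R)$.

We choose, in this order, $\vartheta$ small, $R$ large and $\eps$ small. In this section, $o(1)$ is a quantity that is arbitrarily small when $R$ is large and then $\eps$ is small. Constants $C$ do not depend on $\eps$, and constants $C_0$ depend only on $n$ and $s$.

Multiply $u$ by $\eps^{2/(p-2)}$ and use the variable $z$. The equation becomes
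\begin{equation}\label{eqz}
\A u+\eps W_{\lambda,\mu}u=|x|^{-s}u^{p-1},\qquad \A:=-\Delta_z+\chi-\eps^2\gamma|x|^{-2}.
\end{equation}
Writing $W=W_{\lambda,\mu}$, identity \eqref{poho} gives
\begin{equation}\label{dil}
\int\Big(\chi+\tfrac12|x|\chi'+\tfrac12\partial_1W+\eps\big(W+\tfrac12z\cdot\nabla W\big)\Big)u^2dz\le0,
\end{equation}
with equality if $\kappa=0$. Fix $\chi_1\in C_c^\infty(B_{1/2}(\e_1))$ equal to $1$ near $\e_1$. Multiplying \eqref{eqz} by $\eps^{-1}\chi_1\nabla u$ gives
\begin{equation}\label{tra}
\frac12\int u^2\,\nabla W\,dz=\int J(u)\,dz,
\end{equation}
where
\begin{align*}
J(u):={}&(\nabla_x\chi_1\cdot\nabla u)\nabla u-\tfrac12|\nabla u|^2\nabla_x\chi_1\\
&-\tfrac12u^2\nabla_x\big(\chi_1(1-\eps^2\gamma|x|^{-2})\big)+\tfrac1pu^p\nabla_x(\chi_1|x|^{-s}).
\end{align*}

Put $Q_y:=Q(\cdot-Ry)$ and $\xi_y:=\xi(\cdot-Ry)$. Here $\xi(z)=z\,\xi^0(|z|)$, with $\xi^0\geq0$ a non-zero smooth function of compact support. We call $y$ a \emph{centre} of $u$ if $|y|\le1$ and $\int u\,\xi_y=0$. Since $Q$ is radially decreasing,
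\begin{equation}\label{cen}
(y'-y)\cdot\int Q_{y'}\xi_y>0\qquad\text{for }y'\neq y.
\end{equation}
For $|y|\le1$ we have $\frac12\int Q_y^2\,\partial_ig_j=\|Q\|_2^2(\delta_{ij}+o(1))$. It follows that
\begin{equation}\label{N}
\left.\begin{array}{c}(-\Delta+1-(p-1)Q_y^{p-2})w=-\ell\cdot g\,Q_y\\[2pt] \int w\,\xi_y=0,\quad\int Q_y|w|<\infty\end{array}\right\}\ \Longrightarrow\ w=0,\ \ell=0.
\end{equation}
Indeed, testing with $\nabla Q_y$ gives $\ell=0$. Given $k\in C_c^\infty$, choose $\beta\in\R^n$ so that $k-\beta\cdot\xi_y$ is orthogonal to $\nabla Q_y$. Solve the linearized equation with this right-hand side. The solution and its gradient are $O(Q_y)$, and testing with it gives $\int wk=0$.

\begin{lemma}\label{lem:loc}
Let $|\lambda|,|\mu|\le\vartheta$ and $0\le\kappa\le\frac1{20}$. Every solution of \eqref{eqz} has a centre, and satisfies $u\le1$ for $|x|\ge2$. If $y$ is any centre, then $u-Q_y\to0$ locally as $\eps\to0$, uniformly over all solutions.
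\end{lemma}

\begin{proof}
As in Lemma \ref{lem:har}, $|x|^{-s}u^{p-2}\le C_0$ for $|x|\ge\frac14$. By \eqref{dil} and Harnack's inequality, $\int\chi u^2\le Cu|_{z=0}^2$. So, as $\eps\to0$, $u/u|_{z=0}$ converges to a positive $L^2$ solution of $-\Delta w+w=\beta w^{p-1}$, where $\beta=\lim u|_{z=0}^{p-2}$. This forces $\beta>0$. Hence $u\to Q_{y'}$ for some $y'$.

Passing to the limit in \eqref{dil}, we get
$$\int\partial_1F_{\lambda,\mu}(z/R)\,Q_{y'}^2+\limsup\int_{|x|\ge2}u^2\le0.$$
For small $\vartheta$, we have $\partial_1F_{\lambda,\mu}\ge-C\vartheta$ everywhere and $\partial_1F_{\lambda,\mu}\ge c>0$ outside $B_{1/4}$, with constants independent of $R$. So $|y'|\le\frac12$ for large $R$. Also $\int_{|x|\ge2}u^2$ is small, so $u\le1$ for $|x|\geq 2$ by the mean value inequality for subsolutions. The claims about centres follow from \eqref{cen} and Brouwer's theorem.
\end{proof}

\subsection{Solutions with a single spike}
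In the rest of this section $\kappa=0$. Let $\A^{-1}$ be the Dirichlet Green operator, and set
$$\Phi:=x_1|x|^{-n/2},\quad q:=\chi+\eps^2\nu^2|x|^{-2},\quad\varrho:=\A^{-1}1_{\{|z|<1\}},\quad r:=\varrho/\Phi,\quad\alpha:=\tfrac{p-2}2.$$
Then $\A\Phi=q\Phi$, so $r\le C$. By \eqref{conv}, $r\to0$ as $x\to0$ or $x\to\infty$. Using exponential barriers on $\{|z|\le\frac3{4\eps}\}$, and the barrier $\Phi$ on $\{|z|\ge\frac1{2\eps}\}$, we get $r\le C(e^{-c|z|}+e^{-c/\eps})$. Since $|x|^{-s}\Phi^{p-2}\le|x|^{-2}$, it follows, with a smaller $c$, that
\begin{equation}\label{small}
|x|^{-s}\varrho^{p-2}\le C(e^{-c|z|}+e^{-c/\eps})\,q\,r^\alpha.
\end{equation}
For any function $k$ we have
$$\A(\Phi k(r))=(k-rk')q\Phi+k'\A\varrho-\Phi k''|\nabla r|^2.$$
Taking $k(r)=Cr-r^{1+\alpha}$ with $C$ large, we obtain a function $\Psi$ with
\begin{equation}\label{Psi}
\Psi\simeq\varrho,\qquad \A\Psi\ge\alpha\,q\,r^\alpha\varrho.
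\end{equation}
In particular,
\begin{equation}\label{tail}
\A^{-1}\big(1_{\{|z|>S\}}|x|^{-s}\varrho^{p-1}\big)\le C(e^{-cS}+e^{-c/\eps})\varrho\qquad\text{for }S\ge0.
\end{equation}

\begin{lemma}\label{lem:spike}
There is $\mu^*=o(1)$ with the following property. For $|y|\le1$ there is a solution $u_y\simeq\varrho$ of \eqref{eqz}, with centre $y$, for $\mu=\mu^*$ and some $\lambda=\Theta(y)$. Both depend smoothly on $y$. As $\eps\to0$, $\Theta$ stays bounded and $u_y-Q_y\to0$ locally. Moreover $\lambda^*:=\Theta(0)=o(1)$, and
\begin{equation}\label{corner}
\Theta(y)-\lambda^*\notin\Gamma\cup(-\Gamma)\qquad\text{for }0<|y|\le1.
\end{equation}
\end{lemma}

\begin{proof}
\step{1: Existence.} For $|y|,|\mu|\le1$ we solve, in the unknowns $(u,\hat\lambda)$,
\begin{equation}\label{proj}
u=\A^{-1}\big(|x|^{-s}u^{p-1}-\eps W_{0,\mu}u-\hat\lambda\cdot g\,u\big),\qquad\int u\,\xi_y=0.
\end{equation}
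We use the norm $\sup|u|/\varrho+|\hat\lambda|$. By \eqref{tail}, on sets where $u\simeq\varrho$ the system is smooth in $(u,\hat\lambda,y,\mu)$, and its derivatives of each order are bounded independently of $\eps$.

For large $C$, the function $\bar u:=\A^{-1}\big(|x|^{-s}\min(Q_y,C\varrho)^{p-1}\big)$ satisfies $\bar u\simeq\varrho$ and tends to $Q_y$ locally. By \eqref{tail}, $(\bar u,0)$ solves \eqref{proj} up to an error that tends to $0$ with $\eps$.

The linearization at $(\bar u,0)$ is a compact perturbation of the identity, and its inverse is uniformly bounded. To see this, take unit vectors whose images tend to $0$ as $\eps\to0$. By \eqref{N} they tend to $0$ locally uniformly, and then in norm by \eqref{tail}, which is absurd. The implicit function theorem now gives a solution with $\hat\lambda\to0$, whose derivatives of each order in $(y,\mu)$ are bounded. Set $\Theta(y,\mu):=\hat\lambda/\eps$.

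\step{2: Expansion.} Identity \eqref{tra} is a linear equation for $\Theta$, with matrix $\frac12\int u^2\nabla g=\|Q\|_2^2(\mathrm{Id}+o(1))$. By Step 1 and interior estimates, its coefficients are bounded in $C^3$ as functions of $(y,\mu)$. As $\eps\to0$, $\int J(u)\to-\frac sp\e_1\int Q^p=-\e_1\int Q^2$. So $\Theta$ converges in $C^2$ to the solution $\lambda$ of
$$\int\nabla F_{\lambda,\mu}(y+z/R)\,Q(z)^2dz=0.$$
Letting $R\to\infty$, we get
\begin{equation}\label{exp}
\Theta(y,\mu)=-\nabla F_0(y)-\mu y+o(1)\qquad\text{in }C^2.
\end{equation}

\step{3: Choice of $\mu$.} By \eqref{exp} and Brouwer's theorem, there is $\mu^*=o(1)$ for which $Y:=D_y\Theta(0,\mu^*)$ is antisymmetric. Let
$$\Lin:=\A+\eps W_{\Theta,\mu^*}-(p-1)|x|^{-s}u^{p-2}.$$
The functions $\psi_k:=\partial_{y_k}u$ are $O(\varrho)$, have finite energy, and solve $\Lin\psi_k=-\eps\,\partial_k\Theta\cdot g\,u$. As $\Lin$ is symmetric, $Z^TY$ is a symmetric matrix, where
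$$Z_{jl}:=\int g_ju\psi_l=\tfrac12\partial_{y_l}\int g_ju^2=R\|Q\|_2^2(\delta_{jl}+o(1)).$$
Taking the antisymmetric part gives $|Y|=o(1)|Y|$. So $Y=0$. Now \eqref{exp} gives $\Theta(y)-\Theta(0)=-\nabla F_0(y)+o(1)|y|^2$, and \eqref{cubic} yields \eqref{corner}.
\end{proof}

We now fix $\mu=\mu^*$, and $\Lin$ denotes the linearized operator at $u_y$. Choose $S$, independent of $\eps$, so large that $B_S$ contains the supports of $W$, $g$ and $\xi_y$, and that
\begin{equation}\label{bar}
\Lin\Phi>0\quad\text{and}\quad\Lin\Psi\ge0\qquad\text{for }|z|>S.
\end{equation}
This is possible by \eqref{small} and \eqref{Psi}. So the maximum principle for $\Lin$ holds on $\{|z|>S\}$, for functions whose negative part is $o(\Phi)$ at $x=0$ and $x=\infty$.

\subsection{Comparison with other solutions}

\begin{lemma}\label{lem:comp}
There is $K=K(n,s)$ such that the following hold.
\begin{enumerate}
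\item[(a)] Let $\hat u$ solve \eqref{eqz} with $|\lambda|\le\vartheta$, and let $y$ be a centre of $\hat u$. Then $\lambda-\Theta(y)\in\Gamma$, and $\lambda=\Theta(y)$ only if $\hat u=u_y$.
\item[(b)] Let $y=0$. Let $w$ have zero boundary values, with $\Lin w=-\eps\,\ell\cdot g\,u_0$ and $\int w\,\xi_0=0$. Suppose that, in cylindrical variables, $|w|\le C_\eps e^{\nu t}\phi$, and that $e^{-\nu t}w\to A\phi$ in $C^1$ as $t\to+\infty$, with $A>0$. Then $\ell$ lies in the interior of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $u:=u_y$, $w:=\hat u-u$, $\ell:=\lambda-\Theta(y)$, and
$$\tau:=\sup_{B_{2S}}|w|+\eps|\ell|,\qquad\M:=\int\chi\,|\hat u^2-u^2|.$$
By convexity, $\Lin w\ge0$ for $|z|>S$. So \eqref{bar} gives
\begin{equation}\label{low}
w\ge-C\tau\varrho.
\end{equation}
If $\tau=0$, the strong maximum principle gives $w\equiv0$. Assume $\tau>0$.

We claim that $\tau/\M\to0$ as $\eps\to0$. On bounded sets, $w$ solves a linear equation with bounded coefficients and right-hand side $O(\tau)$. By \eqref{low} and Harnack's inequality, $(w,\eps\ell)/\tau$ converges locally. The limit is a non-zero pair $(\bar w,\bar\ell)$ that solves the equation and the constraint in \eqref{N}. If $\M/\tau$ were bounded, Fatou's lemma would give $\int Q_y|\bar w|<\infty$, contradicting \eqref{N}. This proves the claim.

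Subtract the equalities \eqref{dil} for $\hat u$ and $u$. By \eqref{low}, the negative part of $\hat u^2-u^2$ is at most $C\tau\varrho^2$. Also $\int(\chi+|x|\chi')\varrho^2\le C$, since $\int\chi\varrho^2\le\int\varrho\A\varrho\le C$ and $\varrho$ is exponentially small where $\chi'\ne0$. Hence
\begin{equation}\label{l1}
-\|Q\|_2^2\,\ell_1+o(1)|\ell|\ge\M-C\tau.
\end{equation}

Next subtract the identities \eqref{tra}. On the support of $\chi_1$ we have $u,\hat u\le C_0$, and Harnack's inequality holds on balls of radius $2$ with a constant $C_0$. Therefore
$$|J(\hat u)-J(u)|\le C_0(\hat u+u)(|w|+|\nabla w|),\qquad|\Delta w|\le C_0|w|+\eps|\ell||g|\hat u.$$
Use $\int_B|\nabla w|\le C_0\int_{2B}(|w|+|\Delta w|)$ on a covering by unit balls with bounded overlap. Since $(\hat u+u)|w|=|\hat u^2-u^2|$, we obtain
\begin{equation}\label{l2}
|\ell|\le C_0\M+C\tau.
\end{equation}
By \eqref{l1}, \eqref{l2} and the claim, $0<|\ell|\le-C_0\ell_1$. We take $K:=2C_0$.

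For (b), repeat the argument with $\hat u=u=u_0$, with $2uw$ in place of $\hat u^2-u^2$, and with the linearizations of \eqref{dil} and \eqref{tra}. Estimate \eqref{low} holds because $w>0$ near the origin. The only new term is the boundary term at $t=+\infty$ in the linearization of \eqref{poho}. By \eqref{AB} it equals $2\nu^2AB$, where $B>0$ is the coefficient of $e^{-\nu t}\phi$ in $u_0$. A positive multiple of it is added to the right side of \eqref{l1}, so \eqref{l1} still holds.
\end{proof}

\section{Adding a bubble: proof of instability}\label{s:glue}

We fix $\eps$, take $s$ as in Lemma \ref{lem:nd}, and return to cylindrical variables. The equation on $D_\kappa\subset\Cy$ is
\begin{equation}\tag{$E_{\kappa,\lambda}$}
(L+V_\lambda)v=f(v),\qquad V_\lambda:=-e^{-2t}h_{\lambda,\mu^*}\ge0.
\end{equation}
Here $V_\lambda=0$ for $t\ge T$, and $V_{\lambda+\ell}=V_\lambda+\ell\cdot\hat g$ with $\hat g\in C_c^\infty(\Cy;\R^n)$. Let $U_0$ correspond to $u_0$. We write the functional $\int w\,\xi_0$ as an $L^2(\Cy)$ product $\langle w,\zeta_0\rangle$.

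A function that is $O(e^{-\nu|t|}\phi)$ and is annihilated by $\Lin$ outside $B_S$ is $O(\varrho)$, by \eqref{bar}. So Step 1 of Lemma \ref{lem:spike} gives
\begin{equation}\label{N0}
\left.\begin{array}{c}(L+V_{\lambda^*}-f'(U_0))w=-\ell\cdot\hat g\,U_0\\[2pt] \langle w,\zeta_0\rangle=0,\quad|w|\le Ce^{-\nu|t|}\phi\end{array}\right\}\ \Longrightarrow\ w=0,\ \ell=0.
\end{equation}
Given points $0=t_0<\dots<t_N$, put $E_i:=e^{-\nu|t-t_i|}$, $\rho:=\sum E_i$ and $\kappa_i:=\kappa e^{-t_i}$. Let $I_i$ be the set of $t$ for which $t_i$ is the nearest of these points. Along sequences, $N$ and the indices $i$ may vary. Since every choice of $i$ is allowed, all estimates are uniform in $i$.

\begin{lemma}\label{lem:lim}
Let $v$ solve $(E_{\kappa,\lambda})$, with $\kappa\to0$, $\lambda\to\lambda^0$ and $|\lambda|\le\vartheta$. Then $v$ converges locally to a solution of $(E_{0,\lambda^0})$. There are points $t_i$ with $\min(t_i-t_{i-1})\to\infty$ and $v\le C\rho\phi$. For $i\ge1$, $v(t_i+\cdot)$ converges to a bubble $U_i$, and
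\begin{equation}\label{bal}
e^{-\nu(t_i-t_{i-1})}\simeq P_v(\bar t_i)=(b(U_i)+o(1))\kappa_i,\qquad b(U):=\frac12\int_{\partial\Cy}e^{-t}|\nabla U|^2.
\end{equation}
Here $b(U_i)\simeq1$. In particular, if $\kappa\equiv0$ then eventually $N=0$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:tower} applies uniformly in $\kappa$. By \eqref{poho}, $P_v(t)\le C\kappa$ for $t\ge T$. So $t_i-t_{i-1}\to\infty$ for $i\ge2$, by (iii). We discard $t_1$ if it stays bounded, and reset $t_0=0$.

For $t\le-1$, Lemma \ref{lem:loc} gives $f(v)\le V_\lambda v$. So $Lv\le0$ there, and $v\le Ce^{\nu t}\phi$. With (ii) and local estimates, this gives $v\le C\rho\phi$. The limit of $v$ is non-zero by Lemma \ref{lem:loc}. Finally, \eqref{bal} follows from (iii), \eqref{poho} and dominated convergence, and $b(U_i)\simeq1$ from \eqref{har} and (ii).
\end{proof}

\subsection{The linear theory}
A \emph{configuration} is a sequence with $\kappa\to0$, $\lambda\to\lambda^*$ and $\min(t_i-t_{i-1})\to\infty$, together with functions $0\le\bar v\le C\rho\phi$ on $D_\kappa$. We require that $\bar v\to U_0$ locally, and that $\bar v(t_i+\cdot)$ converges locally to a bubble for $i\ge1$.

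Let $G:=(L+V_\lambda)^{-1}$ on $D_\kappa$. For weights $\omega_i>0$ put
$$\rho_\omega:=\sum\omega_iE_i,\qquad\|w\|_\omega:=\sup\frac{|w|}{\rho_\omega\phi}.$$
We call $\omega$ \emph{admissible} if $\omega_jE_j(t_i)\le\eta_0\omega_i$ whenever $|i-j|=1$, where $\eta_0\le\frac12$ is a small constant. Then $\rho_\omega\le C\sum_{|j-i|\le1}\omega_jE_j$ on $I_i$. As $e^{-\nu|t-\tau|}E_j(\tau)\le E_j(t)$, inequality \eqref{conv} gives
\begin{equation}\label{G}
|k|\le\beta(t)\rho^{p-2}\rho_\omega\phi\quad\Longrightarrow\quad\|Gk\|_\omega\le C\max_i\int_{I_i}\beta E_i^{p-2}dt.
\end{equation}
Fix a non-zero $\zeta\in C_c^\infty(\Cy)$ with $t\zeta\le0$, and set $\zeta_i:=\zeta(\cdot-t_i)$ for $i\ge1$. Every bubble has $tU_t<0$ for $t\ne0$, by moving planes, so $\langle U_t,\zeta\rangle>0$.

\begin{lemma}\label{lem:lin}
For a configuration there are $\eta_0$ and $C$ such that, eventually, for all admissible $\omega$, the equation
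$$w=G\Big(f'(\bar v)w-\ell\cdot\hat g\,\bar v+\sum_{i\ge1}c_i\zeta_i\Big)+\mathcal R,\qquad\|w\|_\omega<\infty,$$
implies
$$\|w\|_\omega+\frac{|\ell|}{\omega_0}+\max_{i\ge1}\frac{|c_i|}{\omega_i}\le C\Big(\|\mathcal R\|_\omega+\max_{i\ge0}\frac{|\langle w,\zeta_i\rangle|}{\omega_i}\Big).$$
The equation has a unique solution $(w,\ell,c)$ for given $\mathcal R$ and given values $\langle w,\zeta_i\rangle$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $\eta_0\to0$, that the left side equals $1$, and that the bracket on the right tends to $0$. For any choice of $i$, $(w-\mathcal R)(t_i+\cdot)/\omega_i$ converges locally to a function that is $O(e^{-\nu|t|}\phi)$.

If $i=0$, this limit and that of $\ell/\omega_0$ vanish by \eqref{N0}. If $i\ge1$, the limit solves $(L-f'(U))\bar w=\bar c\,\zeta$ with $\langle\bar w,\zeta\rangle=0$. Testing with $U_t$ gives $\bar c=0$, and then $\bar w=0$ by Lemma \ref{lem:nd}. Now \eqref{G} and dominated convergence give $\|w\|_\omega\to0$, a contradiction. Solvability follows from the Fredholm alternative.
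\end{proof}

We apply this, with all $\omega_i=1$, to the system
\begin{equation}\label{sys}
\hat v=G\Big(f(\hat v)-\ell\cdot\hat g\,\hat v+\sum_{i\geq1} c_i\zeta_i\Big),\qquad\langle\hat v-\bar v,\zeta_i\rangle\ \text{prescribed for }i\ge0.
\end{equation}
By \eqref{G} and the H\"older continuity of $f'$, the nonlinear remainder has a small Lipschitz constant near $\bar v$. Suppose that $\|\bar v-Gf(\bar v)\|_1$ and the prescribed values tend to $0$. Then the contraction principle gives a solution with $\|\hat v-\bar v\|_1+|\ell|+\max|c_i|\to0$, which depends continuously on the data. If all the $c_i$ vanish, $\hat v$ is positive by the maximum principle and solves $(E_{\kappa,\lambda+\ell})$.

\subsection{One more bubble}

\begin{proposition}\label{prop:add}
Let $v$ solve $(E_{\kappa,\lambda})$, with $0<\kappa\to0$, $\lambda\to\lambda^*$ and $v\to U_0$. Then eventually $(E_{\kappa,\lambda+\ell})$ has a solution for some $\ell\in\Gamma\setminus\{0\}$, and $\ell\to0$.
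\end{proposition}

\begin{proof}
\step{1: The parameters.} Let $t_0,\dots,t_N$ be as in Lemma \ref{lem:lim}. Take $k_{N+1}\in[K_1^{-1},K_1]$ and $k_1,\dots,k_N\in[K_2^{-1},K_2]$, with $K_1$ and $K_2$ fixed in Step 4. Define $t_{N+1}$ and the weights by
\begin{gather*}
e^{-\nu(t_{N+1}-t_N)}=k_{N+1}\kappa_{N+1},\qquad\omega_{N+1}=1,\\
\omega_i\kappa_i=k_i\,\omega_{i+1}\kappa_{i+1}\quad(1\le i\le N),\qquad\omega_0=\eta_0^{-1}\omega_1e^{-\nu t_1}.
\end{gather*}
Since $\nu>1$, we have $t_{N+1}-t_N\to\infty$. Also $\omega_{i-1}=o(\omega_i)$ for $i\ge1$. By \eqref{bal}, $\omega_{i+1}E_{i+1}(t_i)\simeq\omega_i\kappa_i=o(\omega_i)$ for $1\le i\le N$. So $\omega$ is admissible.

Fix a bubble $U_{N+1}$ and put $\bar v:=v+Gf(U_{N+1}(\cdot-t_{N+1}))$. The added term lies between $0$ and $U_{N+1}(\cdot-t_{N+1})$, and after translation it converges locally to $U_{N+1}$. So $\bar v$ is a configuration with points $t_0,\dots,t_{N+1}$, and $\|\bar v-Gf(\bar v)\|_1\to0$ by \eqref{G}. Writing $w:=\hat v-v$, we solve \eqref{sys} with
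$$\langle w,\zeta_0\rangle=0,\qquad\langle w,\zeta_i\rangle=\omega_i\langle v_t,\zeta_i\rangle\ \ (1\le i\le N),\qquad\langle\hat v-\bar v,\zeta_{N+1}\rangle=0.$$
The estimates below hold for every choice of the $k_i$, hence uniformly in them.

\step{2: The difference near the bubbles.} The function $w$ satisfies the equation of Lemma \ref{lem:lin} with
$$\mathcal R=G\big(f(\hat v)-f(v)-f'(\bar v)w-\ell\cdot\hat g\,(\hat v-\bar v)\big).$$
On $I_{N+1}$ we have $|w|\le C\rho_\omega\phi$. On the other $I_i$, the functions $v$, $\bar v$ and $\hat v$ have the same local limit. So \eqref{G} gives $\|\mathcal R\|_\omega\le C+o(1)(\|w\|_\omega+|\ell|/\omega_0)$. By Lemma \ref{lem:lin} and elliptic estimates,
\begin{equation}\label{wb}
|w|\le C\rho_\omega\phi,\quad|\ell|\le C\omega_0,\quad|c_i|\le C\omega_i,\quad|\nabla w|\le C\rho_\omega\ \text{ for }t\ge T.
\end{equation}
Passing to the limit as in Lemma \ref{lem:lin}, and using the constraints, we get
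\begin{equation}\label{wl}
w(t_i+\cdot)/\omega_i\to\partial_tU_i\quad(1\le i\le N),\qquad w(t_{N+1}+\cdot)\to U_{N+1}.
\end{equation}

\step{3: The difference in the necks.} Fix $i\ge1$ and put
$$A_w(t):=e^{-\nu(t-t_i)}(m_w'+\nu m_w)/2\nu.$$
Consider a part of $[t_{i-1},t_i]\cap[T,\infty)$ that avoids the supports of the $\zeta_j$ and on which $\rho_\omega\le C\omega_iE_i$. There \eqref{ode} and \eqref{wb} give
\begin{equation}\label{prop}
|A_w'|\le C\omega_i(e^{-t}+\rho^{p-2}).
\end{equation}
Integrate this over $[\bar t_i,t_i-S']$, use \eqref{wl} and \eqref{aU}, and let $S'\to\infty$. We find that $A_w(\bar t_i)/\omega_i$ tends to $\nu a(U_i)$ if $i\le N$, and to $a(U_{N+1})$ if $i=N+1$. In the same way, $A_v(\bar t_i)\to a(U_i)$ for $i\le N$.

As $\omega_{i-1}=o(\omega_i)$, \eqref{AB} and Proposition \ref{prop:tower}(ii) give, for $i\le N$,
$$\frac{v(\bar t_i+\cdot)}{E_i(\bar t_i)}\to\big(a(U_i)e^{\nu t}+B_ie^{-\nu t}\big)\phi,\qquad\frac{w(\bar t_i+\cdot)}{\omega_iE_i(\bar t_i)}\to\nu a(U_i)e^{\nu t}\phi,$$
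with $B_i\simeq1$. For $i=N+1$ the limits are $B_ie^{-\nu t}\phi$ and $a(U_i)e^{\nu t}\phi$. Set $\Delta_i:=P_{\hat v}(\bar t_i)-P_v(\bar t_i)$ and $\Delta_{N+2}:=0$. By \eqref{AB} and \eqref{bal},
\begin{equation}\label{De}
\Delta_i=(\nu+o(1))\,b(U_i)\,\omega_i\kappa_i\quad(i\le N),\qquad\Delta_{N+1}\simeq k_{N+1}\kappa_{N+1}.
\end{equation}
The constants in $\simeq$ do not depend on $K_1$ or $K_2$.

\step{4: The multipliers.} Apply \eqref{poho} on $I_i$ to $\hat v$ and to $v$, and subtract:
$$-c_i\langle\hat v_t,\zeta_i\rangle=\Delta_i-\Delta_{i+1}-\frac\kappa2\int_{\partial D_\kappa\cap\{t\in I_i\}}e^{-t}\big(|\nabla\hat v|^2-|\nabla v|^2\big).$$
The difference of squares is $O(\rho\rho_\omega)$. On $I_i$, this is $O(\omega_iE_i^2)$ for $t\le t_i$ and $O(\omega_i)$ for $t\ge t_i$. So dominated convergence applies. Moreover $\int_{\partial\Cy}e^{-t}\nabla U\cdot\nabla U_t=b(U)$. By \eqref{wl}, the subtracted integral term equals $(b(U_i)+o(1))\omega_i\kappa_i$ for $1\le i\le N+1$. Therefore
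\begin{align*}
-c_i\langle\hat v_t,\zeta_i\rangle&=(\nu-1+o(1))\,b(U_i)\,k_i\,\omega_{i+1}\kappa_{i+1}-\Delta_{i+1}\qquad(i\le N),\\
-c_{N+1}\langle\hat v_t,\zeta_{N+1}\rangle&=\Delta_{N+1}-(b(U_{N+1})+o(1))\kappa_{N+1}.
\end{align*}
Here $\langle\hat v_t,\zeta_i\rangle>0$. Choose $K_1$ large, and then $K_2$ large. By \eqref{De}, each $c_i$ is positive when $k_i$ is at the lower end of its interval, and negative at the upper end. The Poincar\'e--Miranda theorem gives parameters for which all the $c_i$ vanish. Then $\hat v$ solves $(E_{\kappa,\lambda+\ell})$.

\step{5: The direction of $\ell$.} By \eqref{wb}, $(w,\ell)/(\omega_1e^{-\nu t_1})$ converges to a pair $(\bar w,\bar\ell)$. It solves the equation and the constraint in \eqref{N0}, and $|\bar w|\le Ce^{\nu t}\phi$.

By the choice of $\omega_0$, estimate \eqref{prop} with $i=1$ holds on all of $[S',t_1-S']$. So, as in Step 3, $e^{-\nu t}\bar w\to A\phi$ in $C^1$ as $t\to\infty$. Here $A=\nu a(U_1)$ if $N\ge1$, and $A=a(U_1)$ if $N=0$. By Lemma \ref{lem:comp}(b), $\bar\ell$ is interior to $\Gamma$. Hence eventually $\ell\in\Gamma\setminus\{0\}$.
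\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ex}]
\step{1.} We claim that for small $r_0$, if $\lambda\in\lambda^*+\Gamma$, $|\lambda-\lambda^*|\le r_0$ and $v$ solves $(E_{0,\lambda})$, then $\lambda=\lambda^*$ and $v=U_0$.

If $\lambda=\lambda^*$, Lemma \ref{lem:comp}(a) and \eqref{corner} show that every centre of $v$ is $0$, and that $v=U_0$. So if the claim fails, there are solutions with $\lambda\in\lambda^*+\Gamma$ and $\lambda^*\ne\lambda\to\lambda^*$. By Lemma \ref{lem:lim}, $v\to U_0$ and $v\le CE_0\phi$, and the centres $y$ tend to $0$.

Apply Lemma \ref{lem:lin}, with $N=0$, to the difference $w$ between $v$ and the solution corresponding to $u_y$, with $\ell=\lambda-\Theta(y)$. By \eqref{G} we get $\|w\|_1+|\ell|=o(1)(\|w\|_1+|\ell|)$. So $\lambda=\Theta(y)$, which contradicts \eqref{corner}.

\step{2.} Solve \eqref{sys} with $N=0$, $\lambda=\lambda^*$ and $\bar v=Gf(U_0)$. This gives parameters $\lambda^\kappa\to\lambda^*$, as $\kappa\to0$, for which $(E_{\kappa,\lambda^\kappa})$ has a solution. So the set
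$$\mathcal S_\kappa:=\{\lambda\in\lambda^\kappa+\Gamma:\ |\lambda-\lambda^*|\le r_0,\ (E_{\kappa,\lambda})\text{ has a solution}\}$$
is non-empty for small $\kappa>0$.

Suppose that $\mathcal S_\kappa$ is closed along a sequence $\kappa\to0$. Choose $\lambda\in\mathcal S_\kappa$ with least first coordinate, and a corresponding solution $v$. By Lemma \ref{lem:lim} and Step 1, $\lambda\to\lambda^*$ and $v\to U_0$. Since $\Gamma+\Gamma\subset\Gamma$, Proposition \ref{prop:add} gives $\lambda+\ell\in\mathcal S_\kappa$ with $\ell_1<0$. This is a contradiction.

So for small $\kappa>0$, some sequence in $\mathcal S_\kappa$ converges to a parameter for which there is no solution. The corresponding potentials are non-positive and converge in $C^\infty(\overline{\Omega_\kappa})$. A rotation and a dilation take $\Omega_\kappa$ to the given ball.
\end{proof}

\appendix
\section{Non-degeneracy of the bubbles}

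The idea of letting $p\to2$ is classical on bounded domains; see Lin \cite{L}. Note that $p\to2$ as $s\to2$.

\begin{lemma}\label{lem:nd}
There is $s_0(n,\gamma)<2$ such that, for $s\in(s_0,2)$ and every bubble $U$, the bounded solutions of $L\psi=f'(U)\psi$ in $\Cy$ that vanish on $\partial\Cy$ are the multiples of $U_t$.
\end{lemma}

\begin{proof}
Take a sequence of bubbles with $p\to2$. Then $\|U\|_\infty^{p-2}$ is bounded. Otherwise, rescaling at a maximum point gives a positive solution of $-\Delta w=w$ in $\R^n$ or in a half-space, which is impossible. So $U\simeq m\phi$ and $|m'|\le Cm$ uniformly, where $m=m_U$.

Take any points $\tau$, and let $m(\tau)^{p-2}\to\beta$. Then $f'(U(\tau+\cdot))\to\beta$ pointwise and boundedly. The limit of $m(\tau+\cdot)/m(\tau)$ is a positive solution of $y''=(\nu^2-\beta)y$ on $\R$, so $\beta\le\nu^2$. Hence $k:=(\nu^2+1-m^{p-2})^{1/2}$ is eventually defined and at least $\frac12$. Moreover $k(\tau+\cdot)\to\bar k:=(\nu^2+1-\beta)^{1/2}$ locally.

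Let $\psi\ne0$ be a bounded solution that is even or odd in $t$. Let $|\psi|\exp(-\int_0^{|t|}k)$ attain its maximum at a point with $t=\tau\ge0$, and normalize $|\psi|=1$ at that point. The Fourier modes of the limit equation $L\bar\psi=\beta\bar\psi$ have exponents $\pm(\nu^2-\beta+j)^{1/2}$, with $j=0$ or $j\ge n+1$. The number $\bar k$ lies strictly between the first exponent and all the other non-negative ones.

If $\tau\to\infty$, then $\psi(\tau+\cdot)$ converges to a non-zero solution with $|\bar\psi|\le e^{\bar kt}$ on all of $\Cy$. This is impossible. So $\tau$ is bounded, and $\psi$ converges to a non-zero solution that is $O(e^{\bar k|t|})$. This solution is $y(t)\phi$, with $y''=(\nu^2-\beta)y$. Thus $y(0)\ne0$ if $\psi$ is even, and $y'(0)\ne0$ if $\psi$ is odd.

If the odd solutions formed a space of dimension at least $2$, one of them would have $m_\psi'(0)=0$, a contradiction. Suppose that there were a non-zero even solution $\psi$. Applying the above to $\psi$ and to $U_t$, we find that $\int_{S^{n-1}_+}(\psi U_{tt}-\psi_tU_t)\,d\theta\neq0$ at $t=0$. But this integral does not depend on $t$, and it tends to $0$ as $t\to\infty$.
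\end{proof}

\end{document}
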